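# Killing Luzin and Sierpiński sets when the continuum is large

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct models of $U(\mathcal M)=U(\mathcal N)=\aleph_1$ without Luzin or Sierpiński sets in which the continuum is any prescribed cardinal $\ge\aleph_2$ of uncountable cofinality. Judah and Shelah obtained this for continuum $\aleph_2$. In our models every set of reals has a subset of the same size that is both meager and null.

This note removes the restriction on the continuum from the theorem of Judah and Shelah [JS]. For unexplained notation see [BJ]. Reals are elements of $2^\omega$, identified with subsets of $\omega$.

Write $U(\mathcal M)$ for the least size of a non-meager set, and $U(\mathcal N)$ for the least size of a non-null set. An uncountable set of reals is *Luzin* if it has no uncountable meager subset, and *Sierpiński* if it has no uncountable null subset.

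**Fact.** A Luzin set gives $U(\mathcal M)=\aleph_1$, and a Sierpiński set gives $U(\mathcal N)=\aleph_1$. Under CH both kinds of sets exist. $\square$

Answering a question of Steprāns, Judah and Shelah showed that both converses fail in the Miller model. Shelah and Zapletal [SZ] showed that this model has no weakly Luzin sequences either. Guzmán [Gu] proved that $U(\mathcal M)=\aleph_1$ does imply Sierpiński's onto mapping principle, a weak substitute for a Luzin set. To our knowledge the conclusion of [JS] has been obtained only with $2^{\aleph_0}=\aleph_2$. So one may ask:

*Which values of the continuum are compatible with that conclusion?*

The usual ways of enlarging the continuum fail. A nontrivial finite support ccc iteration adds a Luzin set if its length has cofinality $\omega_1$, and forces $U(\mathcal N)>\aleph_1$ if the cofinality is larger. A large measure algebra adds a Sierpiński set. An $\omega^\omega$-bounding forcing over CH keeps $\mathfrak d=\aleph_1$, which together with $U(\mathcal M)=\aleph_1$ gives $\operatorname{cof}(\mathcal M)=\aleph_1$ and hence a Luzin set.

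**Theorem.** *Assume $\square_{\omega_1}$ and $2^{\aleph_1}=\aleph_2$, and let $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. In some ccc extension, $2^{\aleph_0}=\kappa$, $U(\mathcal M)=U(\mathcal N)=\aleph_1$, and every set of reals has a subset of the same cardinality that is both meager and null.*

The last clause excludes Luzin and Sierpiński sets, and also their generalizations to every larger cardinality. Over $L$ the theorem applies to all $\kappa\ge\aleph_2$ of uncountable cofinality. By the Fact and König's theorem, no other value is possible.

We build an $\omega_2$-chain of Boolean algebras. Each is a union of $\omega_1$ levels, with a random real and a Cohen real over each level. These reals are kept generic on a stationary set of levels, and the killing is done in the gaps between those levels.

Several ingredients have precedents. Keeping prescribed reals generic is the idea of Shelah's non-Cohen oracle c.c.c. [Sh], which uses iterands of size $\aleph_1$. Two-dimensional iterations go back to Blass and Shelah [BS], and iterations of algebras with finitely additive measures to Kamburelis [Ka]. Lemmas 3, 4 and 7 are close to Brendle's treatment of amalgamated limits of such algebras [Br]. The null set in Lemma 12 is adapted from [JS].

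Fix $\kappa$ and a ground model $V$ as in the Theorem. Stronger conditions are smaller. We write $A\lessdot B$ if $A$ is a subalgebra of $B$ whose predense subsets are predense in $B$. Two-step iterations are understood as complete algebras. We often use that a ccc union of a $\lessdot$-chain of complete algebras is complete when the chain has uncountable cofinality.

**1. Definition.** For a Boolean algebra $B$, let $C(B)$ be the space of continuous real functions on its Stone space. Elements of $B$ are identified with characteristic functions. If $A$ is complete, then $C(A)$ is Dedekind complete, and we regard its members as the $A$-names for real numbers with a bound in $V$.

Let $A$ be a complete algebra that is a subalgebra of $B$. An *expectation* $E:B\to A$ is a positive linear map $C(B)\to C(A)$ that is the identity on $C(A)$ and satisfies $E(b)\ne0$ for all nonzero $b\in B$. It suffices to define it as a finitely additive map on $B$. A *measure* is an expectation to $\{0,1\}$, that is, a strictly positive finitely additive probability. A system of expectations is *coherent* if it commutes under composition.

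**2. Fact.** Let $E:B\to A$ be an expectation.

(a) $E(af)=aE(f)$ for $a\in A$ and $f\in C(B)$. Hence $a\wedge b\neq0$ iff $a\wedge[\![E(b)>0]\!]\ne0$, and $A\lessdot B$.

(b) If $X\subseteq B$ is predense, $G\subseteq A$ is generic and $E(b)^G>0$, then $E(b\wedge d)^G>0$ for some $d\in X$.

(c) Compositions of expectations are expectations. An algebra with a measure is ccc.

(d) An $A$-name for a measure on an algebra $\dot K$ yields an expectation $A*\dot K\to A$. Every $\sigma$-centered algebra has a measure.

*Proof.* For (a), if $0\le f\le1$ then $0\le E(af)\le a$ and $0\le E((1-a)f)\le1-a$. For (b), each nonzero $a\le[\![E(b)>0]\!]$ meets some $b\wedge d$, and (a) applies. Part (c) is clear. For (d), extend the measure to the completion of $\dot K$ by Hahn–Banach; it stays strictly positive by density. On a $\sigma$-centered algebra use a weighted sum of countably many ultrafilters. $\square$

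For complete $A$, let $A^*$ be $A$ followed by random forcing. If $A\lessdot B$ are complete, reinterpreting Borel codes makes $A^*$ a subalgebra of $B^*$. Members of $C(A^*)$ are bounded $A$-names for elements of $L^\infty(2^\omega)$. So each clopen $u\subseteq2^\omega$ gives a map $\int_u:C(A^*)\to C(A)$.

**3. Lemma.** *If $E:B\to A$ is an expectation and $B$ is complete, there is a unique expectation $E^*:B^*\to A^*$ such that*
$$\int_uE^*(f)=E\Big(\int_uf\Big)\qquad\text{for all clopen }u\text{ and all }f\in C(B^*).$$
*It extends $E$, and $(E\circ F)^*=E^*\circ F^*$.*

*Proof.* In $V^A$, the function $u\mapsto E(\int_uf)$ is finitely additive and bounded in absolute value by $\|f\|\operatorname{Leb}(u)$. So it has a unique density in $L^\infty$, which we call $E^*(f)$. This map is positive. Uniqueness gives linearity, the identity on $C(A^*)$, and the last two assertions. If $0\ne b\in B^*$, then $\int b$ is nonnegative and nonzero, so $\int E^*(b)\ne0$. $\square$

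We call $E^*$ the *lift* of $E$.

**4. Lemma.** *Let $A^0\subseteq A^1\subseteq\cdots\subseteq D$, with each $A^n$ complete. Let $E^m_n:A^m\to A^n$ and $E_n:D\to A^n$ be coherent expectations. Then the $E_n$ extend coherently to the completion of $D$.*

*Proof.* Let $\mathcal L$ be the ordered vector space of uniformly bounded sequences $(f_n)$ with $f_n\in C(A^n)$ and $f_n=E^{n+1}_nf_{n+1}$. We show that every nonempty $Y\subseteq\mathcal L$ with an upper bound has a supremum.

Consider the sequences $(g_n)\in\prod_nC(A^n)$ that lie above all members of $Y$ and satisfy $g_n\ge E^{n+1}_ng_{n+1}$. Their coordinatewise infimum $h$ is such a sequence. So is $(E^{n+1}_nh_{n+1})_n$, which lies below $h$ and therefore equals $h$. Thus $h\in\mathcal L$ and $h=\sup Y$. Since $\mathcal L$ contains the constants, it is a Dedekind complete vector lattice.

Kantorovich's theorem [AB] says that a positive linear map from a majorizing subspace of an ordered vector space into a Dedekind complete vector lattice extends to a positive linear map on the whole space. Apply it to $(E_n)_n:C(D)\to\mathcal L$. The extensions vanish on no nonzero element of the completion, because $D$ is dense there. $\square$

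**5. Definition.** Fix a stationary, co-stationary set $S$ of countable limit ordinals. Call $I\subseteq S$ *large* if $S\setminus I$ is nonstationary.

A *tower* on a large set $I$ is a complete algebra $A$ of size $\le\kappa$ that has a measure, together with complete algebras $A_\eta\lessdot A$ and names $x_\eta,c_\eta$ for reals ($\eta\in I$). We require $A=\bigcup_{\eta\in I}A_\eta$ and, for $\eta<\zeta$ in $I$:

- **(T1)** $A_\eta\subseteq A_\zeta$, and this inclusion extends to a complete embedding $A_\eta^*\lessdot A_\zeta$ taking the random real to $x_\eta$.
- **(T2)** $c_\eta$ is an $A_\zeta$-name for a Cohen real over $V^{A_\eta^*}$.

The embedding in (T1) is determined by $x_\eta$, and we treat it as an inclusion.

An expectation $E:B\to A$ between towers is *aligned at* $\eta$ if $\eta$ belongs to both index sets, the towers have the same $x_\eta$ and $c_\eta$, and $E$ restricts to an expectation $B_\eta\to A_\eta$ whose lift is $E\restriction B_\eta^*$. By Lemma 3, alignment at $\eta$ is preserved by composition.

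A *chain* is an increasing sequence of towers $A^\alpha$ with coherent expectations $E^\beta_\alpha:A^\beta\to A^\alpha$, each aligned on a large set. It is *exact* if all its towers have the same index set and the expectations are aligned at every point of it. An *exact extension* of $A$ is a tower $B$ such that $(A,B)$ is an exact chain.

**6. Fact.** There is a tower on $S$ that adds $\kappa$ reals.

*Proof.* Take a finite support iteration of length $\omega_1$ in which $A_0$ adds $\kappa$ Cohen reals and $A_{\eta+1}$ is $A_\eta^*$ followed by Cohen forcing. Extend the product measure on the clopen subsets of $2^\kappa$ to $A_0$. Extend it further by Fact 2 at successor stages, and by taking unions and using Hahn–Banach at limits. Keep the levels in $S$. $\square$

The direct limit of an $\omega$-chain would add a Cohen real over the first tower, making the set of all $x_\eta$ null. The next lemma gives a different upper bound.

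**7. Lemma.** *Let $(A^n)_{n<\omega}$ be a chain whose expectations are aligned at every point of a large set $J$. There is a tower $B$ on $J$ with expectations $E_n:B\to A^n$, coherent with the given ones and aligned at every point of $J$.*

*Proof.* By recursion on $\delta\in J$ we arrange:

1. $B_\delta$ is complete, has size $\le\kappa$, and has coherent expectations $E_n:B_\delta\to A^n_\delta$.
2. For $\eta\in J\cap\delta$, we have $B_\eta^*\lessdot B_\delta$, compatibly with the earlier inclusions and with $(A^n_\eta)^*\subseteq A^n_\delta$. Moreover $E_n$ extends the lift of $E_n\restriction B_\eta$.
3. For $\eta\in J\cap\delta$, the real $c_\eta$ is Cohen over $V^{B_\eta^*}$.

Any such recursion suffices. Indeed, $B=\bigcup_\delta B_\delta$ then has an expectation to $A^0$, so it has a measure and is complete.

At level $\delta$ let $B^-=\bigcup_{\eta\in J\cap\delta}B_\eta^*$, or $\{0,1\}$ if $\delta=\min J$. The lifts define maps $E_n:B^-\to C(A^n_\delta)$, which are coherent by Lemma 3 and alignment. On the free product $B^-\otimes\bigcup_nA^n_\delta$ define finitely additive maps by
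$$E_n(b\otimes a)=E^m_n\big(a\,E_m(b)\big)\qquad(m\ge n,\ a\in A^m_\delta).$$
By Fact 2(a) this does not depend on $m$, and the maps are coherent. Therefore the ideal $\{d:E_n(d)=0\}$ does not depend on $n$. Let $D$ be the quotient by this ideal.

Both factors embed in $D$. The two copies of any $a\in(A^n_\eta)^*$ are identified, since $E_n$ vanishes on $a\otimes\neg a$ and on $\neg a\otimes a$. Let $B_\delta$ be the completion of $D$, and extend the $E_n$ by Lemma 4. As $D$ is ccc, $|B_\delta|\le\kappa^{\aleph_0}=\kappa$. The nonzero elements $b\wedge a$ with $b\in B^-$ and $a\in A^m_\delta$, $m<\omega$, are dense, and
$$b\wedge a\ne0\iff a\wedge[\![E_m(b)>0]\!]\ne0.\tag{$*$}$$

To finish (2), let $X\subseteq B_\eta^*$ be predense and let $b\wedge a\ne0$ be as above. By induction we may increase $\eta$ so that $b\in B_\eta^*$. Take a generic $G\subseteq A^m_\delta$ with $a\in G$ and $E_m(b)^G>0$. By (T1), $G'=G\cap(A^m_\eta)^*$ is generic. Fact 2(b) gives $d\in X$ with $E_m(b\wedge d)^{G'}>0$. Thus $b\wedge d\wedge a\ne0$ by $(*)$.

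Clause (3) follows by induction unless $\eta=\max(J\cap\delta)$, in which case $B^-=B_\eta^*$. Let $\dot O$ be a $B_\eta^*$-name for a dense subset of $2^{<\omega}$, and take $b,a,G,G'$ as before. The set
$$\{s:E_m(b\wedge[\![s\in\dot O]\!])^{G'}>0\}$$
belongs to $V[G']$ and is dense by Fact 2(b). By (T2) for $A^m$, it contains an initial segment $s$ of $c_\eta^G$. By $(*)$, $b\wedge a$ is compatible with $[\![s\in\dot O]\!]\wedge[\![s\subseteq c_\eta]\!]$. $\square$

We call this construction of $B_\delta$ the *free step*. It uses only (1)–(3) at earlier levels. For a constant sequence $A^n=A$, any recursion satisfying (1)–(3) along the index set of $A$ produces an exact extension of $A$.

**8. Corollary.** *An exact chain of limit length $\le\kappa$ can be extended by one more tower to an exact chain.*

*Proof.* For countable cofinality apply Lemma 7 to a cofinal subsequence, and obtain the other expectations by composition.

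Otherwise put $B=\bigcup_\alpha A^\alpha$ and $B_\eta=\bigcup_\alpha A^\alpha_\eta$, and take unions of the expectations. Then $B$ has a measure. By the ccc, every maximal antichain and every name for a real appears at some stage. So these algebras are complete, $B_\eta^*=\bigcup_\alpha(A^\alpha_\eta)^*$, and (T1), (T2) and alignment pass to the union. $\square$

**9. Corollary.** *A recursive construction of a chain $(A^\beta)_{\beta<\omega_2}$ can be carried through all limit stages, whatever extensions are chosen at successor stages.*

*Proof.* Write $I_\beta$ for the index set of $A^\beta$. Fix a $\square_{\omega_1}$-sequence $(D_\beta)$. Thus $D_\beta$ is club in $\beta$, has order type $\le\omega_1$, and $D_\gamma=D_\beta\cap\gamma$ whenever $\gamma<\beta$ is a limit point of $D_\beta$.

If $\operatorname{cf}\beta=\omega$, then $D_\beta$ is countable. So
$$I_\beta=\{\eta:E^{\alpha'}_\alpha\text{ is aligned at }\eta\text{ for all }\alpha\le\alpha'\text{ in }D_\beta\}$$
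is large. Apply Lemma 7 to this set and a cofinal $\omega$-sequence from $D_\beta$. Then $E^\beta_\alpha$ is aligned on all of $I_\beta$ for every $\alpha\in D_\beta$.

If $\operatorname{cf}\beta=\omega_1$, enumerate $D_\beta$ increasingly as $(\beta_\xi)_{\xi<\omega_1}$. By diagonal intersection,
$$I_\beta=\{\eta\in S:E^{\beta_\xi}_{\beta_\nu}\text{ is aligned at }\eta\text{ for all }\nu\le\xi<\eta\}$$
is large. For $\eta\in I_\beta$ we have $D_{\beta_\eta}=\{\beta_\nu:\nu<\eta\}$. Hence $\eta\in I_{\beta_\eta}$, and $E^{\beta_\eta}_{\beta_\nu}$ is aligned at $\eta$ for $\nu<\eta$. Put
$$A^\beta=\bigcup_{\alpha<\beta}A^\alpha,\qquad A^\beta_\eta=A^{\beta_\eta}_\eta,$$
using the names $x_\eta,c_\eta$ of $A^{\beta_\eta}$ and the unions of the expectations.

The algebra $A^\beta$ has a measure and is complete. If $\eta<\zeta$ are in $I_\beta$, then both are in $I_{\beta_\eta}$ and $A^{\beta_\eta}_\zeta\subseteq A^\beta_\zeta$. This gives (T1) and (T2). For $\eta\in I_\beta$ above $\nu$, we have $A^{\beta_\nu}_\eta\subseteq A^\beta_\eta$, so the levels exhaust $A^\beta$. Finally, $E^\beta_{\beta_\nu}$ is aligned at all these $\eta$. $\square$

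We turn to the killing. In 10–14, $A$ is a tower on $I$, and we construct exact extensions by recursions satisfying (1)–(3). Call $\delta\in I$ a *limit level* if $I\cap\delta$ is nonempty and has no largest element. We do not require $\delta=\sup(I\cap\delta)$. At a limit level, $B^-=\bigcup_{\eta\in I\cap\delta}B_\eta$.

**10. Definition.** Fix positive weights $w(t)$, $t\in[\omega]^{<\omega}$, with sum $1$. Give the clopen algebra of $\mathcal P(\omega)$ the measure $u\mapsto\sum\{w(t):t\in u\cap[\omega]^{<\omega}\}$.

The *Cohen start* takes $B_{\min I}$ to be $A_{\min I}$ followed by this algebra, with the expectation of Fact 2(d). Let $z=\{z_0<z_1<\cdots\}$ be the Cohen subset of $\omega$ so added.

Suppose the recursion has been continued below $\delta\in I$. For generic $G\subseteq A_\delta$ and $\eta\in I\cap\delta$, let $G_\eta=G\cap A_\eta$. For $b\in B_\eta$ and $t\in[\omega]^{<\omega}$ put
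$$\mu(b)=E(b)^G,\qquad\mu_t(b)=\lim_n\mu(b\wedge[\![z\cap n=t]\!]).$$
On $B_\eta$ these functions belong to $V[G_\eta]$. Call $t$ a *stem* of $b$ if $\mu_t(b)>0$.

**11. Fact.** (a) Each $\mu_t$ is finitely additive, and $\mu=\sum_t\mu_t$.

(b) Let $t$ be a stem of $b\in B_\eta$, and let $X\in V$ be predense in $B_\eta$. If $y=\omega$ or $y$ is Cohen over $V[G_\eta]$, then for some $d\in X$ the element $b\wedge d$ has a stem $t'\supseteq t$ with $t'\setminus t\subseteq y$.

*Proof.* Additivity is clear, and $\sum_t\mu_t(b)\le\mu(b)$ by disjointness. Since $\mu_t(b)+\mu_t(\neg b)=w(t)$, adding the inequalities for $b$ and $\neg b$ gives equality.

For (b), let $t\subseteq n$. By Fact 2(b) and part (a), some $b\wedge[\![z\cap n=t]\!]\wedge d_n$ with $d_n\in X$ has a stem $t_n$. Then $t_n\cap n=t$, and $t_n$ is a stem of $b\wedge d_n$. Choose these objects in $V[G_\eta]$. The finite set $t_n\setminus t$ is disjoint from $n$, so a Cohen real contains one of these sets. $\square$

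**12. Lemma.** *There is an exact extension $B$ of $A$ forcing that there are Borel null sets $N_\eta$ ($\eta\in I$) such that*
$$2^\omega\cap V^{A_\delta}\subseteq\bigcup_{\eta\in I\cap\delta}N_\eta\qquad\text{for every limit level }\delta.$$

*Proof.* Use the Cohen start, followed by free steps. The set
$$N=\{y:\exists^\infty k\ (y\text{ vanishes on }[z_k,z_k+k))\}$$
is null. From $c_\eta$ obtain a sequence $(u_k)$ of clopen sets with $\operatorname{Leb}(u_k)\le2^{-k}$, generic over $V^{A_\eta}$ for the countable poset of finite such sequences. Every closed null set coded in $V^{A_\eta}$ is contained in infinitely many $u_k$. Put $N_\eta=N\cup\limsup_ku_k$.

Let $\delta$ be a limit level, $G\subseteq A_\delta$ generic, and $y\in 2^\omega\cap V[G]$. We may assume that $y$ lies in no closed null set coded in any $V[G_\eta]$, $\eta\in I\cap\delta$. We show that $B_\delta/G$ forces $y\in N$.

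The elements of $B^-$ with positive $\mu$ are dense in this quotient. Fix such a $b\in B_\eta$ and a positive integer $k_0$. Applying Fact 11 to the predense set $\{[\![\,|z\cap n|\ge k_0]\!]:n<\omega\}$, find a stem $t$ of $b$ with $k=|t|\ge k_0$. For every $n$ with $t\subseteq n$, the element $b\wedge[\![z\cap n=t]\!]$ has positive $\mu$ and forces $z_k\ge n$. So by Fact 2(b) the set
$$Q=\{n:\mu(b\wedge[\![z_k=n]\!])>0\}\in V[G_\eta]$$
is infinite. The reals that vanish on none of the intervals $[n,n+k)$, $n\in Q$, form a closed null set. Hence $y$ vanishes on one of them. For that $n$, the condition $b\wedge[\![z_k=n]\!]$ forces that $y$ vanishes on $[z_k,z_k+k)$. $\square$

For category we treat one real at each limit level.

**13. Lemma.** *For each limit level $\delta$, let $\dot y_\delta$ be an $A_\delta$-name for a real. There is an exact extension $B$ of $A$ forcing that each $\dot y_\delta$ lies in a Borel meager set coded in $V^{B_\eta}$ for some $\eta\in I\cap\delta$.*

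*Proof.* Use the Cohen start, and free steps at successor levels. At a limit level $\delta$, work in $V[G]$ for a generic $G\subseteq A_\delta$. Let $y=\dot y_\delta^G$ if this real is Cohen over $V[G_\eta]$ for every $\eta\in I\cap\delta$. Otherwise the conclusion already holds for it, and we let $y=\omega$.

Let $\mathcal Z$ be the algebra of subsets of $[\omega]^{<\omega}$ generated by the sets
$$Z_n=\{t:t\setminus n\subseteq y\}\qquad(n<\omega).$$
Define a finitely additive probability on $B^-\otimes\mathcal Z$ by
$$\mu(b\otimes Z)=\sum_{t\in Z}\mu_t(b),$$
and let $K$ be the quotient by its null ideal.

In $V$, put $B_\delta=A_\delta*\dot K$, with the expectation of Fact 2(d). Then (1) holds. Send $b\in B^-$ to the name for the class of $b\otimes1$. By Fact 11(a) this homomorphism preserves $E$, so it is an embedding. For $a\in A_\eta$ the class of $a\otimes1$ is $1$ if $a\in G$ and $0$ otherwise, so the two copies of $a$ agree.

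*The nonzero elements $b\otimes Z_n$ are dense in $K$.* Suppose $b\otimes Z$ is nonzero, and choose a stem $t\in Z$ of $b$. Take $n$ with $t\subseteq n$ and $Z$ generated by $Z_0,\dots,Z_n$. If $t'\in Z_n$ and $t'\cap n=t$, then $t'$ and $t$ belong to the same $Z_i$ for $i\le n$, so $t'\in Z$. Hence $(b\wedge[\![z\cap n=t]\!])\otimes Z_n$ lies below $b\otimes Z$ in $K$. Its measure is at least $\mu_t(b)>0$.

*For $\eta\in I\cap\delta$ we have $B_\eta\lessdot B_\delta$.* Let $X\in V$ be predense in $B_\eta$, and let $b\otimes Z_n$ be nonzero. Increasing $\eta$, assume $b\in B_\eta$. Choose a stem $t\in Z_n$ of $b$. Fact 11(b) gives $d\in X$ and a stem $t'$ of $b\wedge d$ with $t'\setminus t\subseteq y$. Then $t'\in Z_n$, so $(b\wedge d)\otimes Z_n\ne0$. Thus $X$ is predense in $K$ for every $G$, and therefore in $B_\delta$.

Since $I\cap\delta$ has no maximum, (2) and (3) now follow from the earlier levels. This completes the step.

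Finally, if $i\ge n$ and $i\notin y$, then every stem of $[\![i\in z]\!]$ contains $i$ and so lies outside $Z_n$. Hence $1\otimes Z_n$ forces $z\setminus n\subseteq y$. By density, $K$ forces $z\subseteq^*y$. The set $\{v:z\subseteq^*v\}$ is meager and coded in $V^{B_{\min I}}$. $\square$

**14. Corollary.** *There is an exact extension $B$ of $A$ forcing that there are Borel sets $R_\eta$ ($\eta\in I$), each meager and null, such that*
$$2^\omega\cap V^{A_\delta}\subseteq\bigcup_{\eta\in I\cap\delta}R_\eta\qquad\text{for every limit level }\delta.$$

*Proof.* For each limit level $\delta$, list the nice $A_\delta$-names for reals as $(\dot y_{\delta,\alpha})_{\alpha<\kappa}$. First apply Lemma 12 to obtain the sets $N_\eta$. Then build an exact chain of length $\kappa+1$, applying Lemma 13 to $(\dot y_{\delta,\alpha})_\delta$ at step $\alpha$ and Corollary 8 at limits. Call its last tower $A'$.

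Extend $A'$ once more. At each level make the free step and follow it by amoeba forcing for category. This forcing is $\sigma$-centered and adds a Borel meager set containing all Borel meager sets coded in its ground model [BJ]. By Fact 2, clauses (1)–(3) are preserved. The resulting tower $B$ gives Borel meager sets $M_\eta$ containing all Borel meager sets coded in $V^{A'_\eta}$. Put
$$R_\eta=\bigcup_{\zeta\in I,\ \zeta\le\eta}M_\zeta\ \cap\bigcup_{\zeta\in I,\ \zeta\le\eta}N_\zeta.\qquad\square$$

We can now prove the result announced at the start.

**15. Theorem.** *Assume $\square_{\omega_1}$ and $2^{\aleph_1}=\aleph_2$, and let $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. There is a complete Boolean algebra $P$ with a strictly positive finitely additive measure that forces:*

(i) $2^{\aleph_0}=\kappa$;

(ii) $U(\mathcal M)=U(\mathcal N)=\aleph_1$;

(iii) *every $X\subseteq2^\omega$ has a subset of size $|X|$ that is both meager and null. In particular, no set is Luzin or Sierpiński.*

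*Proof.* List the clubs of $\omega_1$ as $(C_\beta)_{\beta<\omega_2}$, each occurring cofinally often. We build a chain of towers $A^\beta$ on sets $I_\beta$. Take $A^0$ from Fact 6, and use Corollary 9 at limits.

Given $A^\beta$, choose a large $J_\beta\subseteq I_\beta\cap C_\beta$ such that each $E^\beta_\alpha$, $\alpha\le\beta$, is aligned at all but countably many points of $J_\beta$. A diagonal intersection provides this, since $|\beta|\le\aleph_1$. Discarding the levels outside $J_\beta$ makes $A^\beta$ a tower on $J_\beta$. Let $A^{\beta+1}$ be its extension from Corollary 14, and call the resulting sets $R^\beta_\eta$.

Let $P=\bigcup_{\beta<\omega_2}A^\beta$. It has an expectation to each $A^\beta$. So it has a measure, is ccc and complete, and each real of $V^P$ belongs to some $V^{A^\beta_\eta}$. We argue in $V^P$.

(i) This holds because $|P|\le\kappa$ and $A^0$ adds $\kappa$ reals.

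(ii) Consider the reals $x_\eta,c_\eta$ ($\eta\in S$) of $A^0$. Any Borel code belongs, for some $\beta$, to $V^{A^\beta_\eta}$ for all sufficiently large $\eta\in I_\beta$. Choose such an $\eta$ at which $E^\beta_0$ is aligned. Then $x_\eta$ is random and $c_\eta$ is Cohen over that model. So $\{x_\eta:\eta\in S\}$ is not null and $\{c_\eta:\eta\in S\}$ is not meager.

(iii) We may assume that $\lambda=|X|$ is uncountable.

*Case 1: $\operatorname{cf}\lambda=\omega_1$.* We choose $\alpha<\omega_2$, a function $g:\omega_1\to I_\alpha$, and sets
$$X_\xi\subseteq X\cap V^{A^\alpha_{g(\xi)}}\qquad(\xi<\omega_1).$$
If $\lambda=\aleph_1$, take distinct singletons. If $\lambda$ is singular, take $|X_\xi|=\lambda_\xi$, where the $\lambda_\xi>\aleph_2$ are regular, increasing and cofinal in $\lambda$. For this, first shrink each $X_\xi$ into one $V^{A^{\alpha_\xi}}$, let $\alpha=\sup_\xi\alpha_\xi$, and shrink again into one level of $A^\alpha$.

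By the ccc, some club $C\in V$ consists of ordinals closed under $g$. Choose $\beta\ge\alpha$ with $C_\beta=C$. The set $T$ of limit points of $J_\beta$ outside $S$ is stationary, again by the ccc.

For $\delta\in T$ let $\delta'=\min(J_\beta\setminus\delta)$. Then $\delta<\delta'\in C$, so $g(\delta)<\delta'$. Also $J_\beta\cap\delta'=J_\beta\cap\delta$, so $\delta'$ is a limit level of $J_\beta$. For all but countably many $\delta\in T$, the expectation $E^\beta_\alpha$ is aligned at $\delta'$. For these $\delta$,
$$X_\delta\subseteq2^\omega\cap V^{A^\beta_{\delta'}}\subseteq\bigcup_{\eta\in J_\beta\cap\delta}R^\beta_\eta.$$
Choose $\eta(\delta)<\delta$ with $|X_\delta\cap R^\beta_{\eta(\delta)}|=|X_\delta|$. By Fodor's lemma, $\eta(\delta)$ takes one value $\eta$ uncountably often. Then $X\cap R^\beta_\eta$ has size $\lambda$ and is meager and null.

*Case 2: $\operatorname{cf}\lambda>\omega_1$.* Rothberger's inequalities [BJ, 2.1.7] state that $\operatorname{cov}(\mathcal M)\le U(\mathcal N)$ and $\operatorname{cov}(\mathcal N)\le U(\mathcal M)$. By (ii), and taking intersections, $2^\omega$ is covered by $\aleph_1$ sets that are both meager and null. One of them contains $\lambda$ points of $X$.

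*Case 3: $\operatorname{cf}\lambda=\omega$.* Choose subsets of $X$ whose sizes are regular, exceed $\aleph_1$, and form an $\omega$-sequence cofinal in $\lambda$. Apply Case 2 to each and take the union. $\square$

**16. Remark.** The sets $M_\eta$ from all applications of Corollary 14 are cofinal in the meager ideal of $V^P$. Since there is no Luzin set, it follows that $\mathfrak d=\operatorname{cof}(\mathcal M)=\aleph_2$ there, however large $\kappa$ is. Our argument leaves open whether (ii) and (iii) can hold with $\mathfrak d>\aleph_2$.
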